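\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mdframed}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\diam}{diam}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}

\title{Phase Diagrams of Generalized Countable Markov Shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

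\begin{document}
\maketitle

\begin{abstract}
The phase diagram of a continuous potential $F$ on a generalized countable Markov shift $X_A$ is the family of simplices of normalized eigenmeasures of the Ruelle transformations $L_{\beta F}$, indexed by the inverse temperature $\beta>0$ and by the eigenvalue. We determine all phase diagrams, for every transitive matrix $A$ over a finite or countably infinite alphabet which is not a permutation matrix. The pressure decides which eigenvalues occur, and it imposes no other restriction. More precisely, given a continuous potential and any proper bundle of Choquet simplices over its set of eigenvalues, an arbitrarily small perturbation with the same periodic orbit sums has this bundle as its phase diagram. The result applies already to the full shift on two symbols. As a consequence, we classify the bundles of KMS states of the flows defined by continuous potentials on the corresponding Cuntz--Krieger and unital Exel--Laca algebras.

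\medskip
\noindent\textbf{Keywords:} phase transition, countable Markov shift, Ruelle transformation, conformal measure, Choquet simplex, Exel--Laca algebra, KMS state.
\end{abstract}

\section*{Introduction}

Thermodynamic Formalism attaches two kinds of objects to a potential $F$: the pressure $P(\beta F)$, and the eigenmeasures of the Ruelle transformation $L_{\beta F}$. Each gives a meaning to the words \emph{phase transition}:
\begin{itemize}
\item[$(a)$] the pressure fails to be analytic in $\beta$;
\item[$(b)$] the set of eigenmeasures changes its shape, for instance from one point to several.
\end{itemize}
Neither happens for H\"older potentials over a finite alphabet \cite{Ruelle}. For continuous potentials, analyticity and uniqueness can fail, as in the examples of F.~Hofbauer \cite{Hof} and of M.~Bramson and S.~Kalikow \cite{BK}.

Over an infinite alphabet, R.~Exel and M.~Laca \cite{EL} enlarged the Markov shift $\Sigma_A$ by a set $Y_A$ of finite words and obtained a locally compact space $X_A$. Its thermodynamic formalism was developed in the thesis of T.~Raszeja \cite{Ra} and in \cite{BEFR}. These works exhibit a potential on the renewal shift for which $(a)$ occurs while the eigenmeasure stays unique and passes from $\Sigma_A$ to $Y_A$. The thesis ends by asking for a study of conformal measures beyond shifts of renewal type. Behind this lies a general problem. \emph{Which families of eigenmeasures can occur on a given shift, and how much does the pressure say about them?}

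We solve this problem for continuous potentials. Let $A$ be transitive and not a permutation matrix. If the alphabet is finite, the only eigenvalue with an eigenmeasure is $e^{P(\beta F)}$. If it is infinite, the eigenvalues are the numbers $\lambda\ge e^{P(\beta F)}$. Let $\D(F)$ be the set of these pairs $(\beta,\lambda)$, with $\beta>0$. The normalized eigenmeasures form a bundle of Choquet simplices with base $\D(F)$, which we call the \emph{phase diagram} of $F$. Our main result is the following (Theorem \ref{thm:main}).

\begin{theorem*}
Let $F_0$ be any continuous potential on $X_A$, and let $S$ be any proper simplex bundle with base $\D(F_0)$. There is a continuous potential $F$, arbitrarily close to $F_0$, such that
\begin{itemize}
\item[$(i)$] $F$ and $F_0$ have the same periodic orbit sums and the same pressure function;
\item[$(ii)$] the phase diagram of $F$ is isomorphic to $S$;
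\item[$(iii)$] all the measures in this diagram are non-atomic and live on $\Sigma_A$.
\end{itemize}
\end{theorem*}

The main consequences and by-products are these:
\begin{itemize}
\item The notions $(a)$ and $(b)$ are independent on every shift. Whatever the pressure function is, the set where uniqueness fails can be any $F_\sigma$ subset of $\D(F_0)$, and it is always such a set (Corollary \ref{cor:Fsigma}).
\item On the full shift on two symbols, every non-empty metrizable Choquet simplex is the set of eigenprobabilities of a Ruelle operator. The potentials with any prescribed phase diagram are dense (Corollary \ref{cor:finite}).
\item In the closure of each cohomology class, the generic potential has a unique normalized eigenmeasure for all temperatures and eigenvalues at once (Theorem \ref{thm:generic}).
\item For the flows that continuous potentials define on the algebra $\mathcal O_A$, the possible structures of KMS states are completely described, as follows (Theorem \ref{thm:KMS}).
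\end{itemize}

\begin{theorem*}
Suppose that $\mathcal O_A$ is unital. A proper simplex bundle over $\R$ is the KMS bundle of a continuous potential on $X_A$ if and only if its base is empty, or a closed half-line not containing $0$, or, when the alphabet is finite, a single non-zero point.
\end{theorem*}

The closest earlier results come from operator algebras. O.~Bratteli, G.~Elliott and A.~Kishimoto \cite{BEK} introduced simplex bundles and realized them by flows on simple C$^*$-algebras built for the purpose. Later work \cite{ET,EST,Nea} prescribed the algebra. In particular, R.~Neagu \cite{Nea} realized every proper simplex bundle with empty fibre at $0$ on every unital UCT Kirchberg algebra. These flows come from classification theorems, which do not provide a potential on a given shift. For potentials, K.~Thomsen found a phase transition in $\mathcal O_2$ \cite{ThO2}, and constructed particular graphs for which the conformal measures form pairwise different Bauer simplices as $\beta$ varies \cite{ThEnds}. J.~Christensen and S.~Vaes \cite{CV} prescribed the set of inverse temperatures for suitably constructed group actions. In ergodic theory, R.~Israel and R.~Phelps \cite{IP} prescribed sets of equilibrium states, and T.~Kucherenko and A.~Quas \cite{KQ} prescribed the pressure function. Here the shift and the pressure function are given, and all the simplices are prescribed together with the topology that joins them.

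The potentials we construct are continuous, but we obtain no modulus of continuity. Some loss of regularity is necessary, since summable variations imply uniqueness over a finite alphabet \cite{Wal}.

Our potential is a limit of cohomologous ones, in the spirit of the Anosov--Katok method \cite{AK}. As in \cite{BK}, each scale is steered by a much longer one. Ratios of exponential sums also serve to prescribe a dependence on $\beta$ in \cite{CV}, and our final limit is an approximate intertwining in the sense of Elliott. The main new tool is Lemma \ref{lem:regeneration}. It says that a small coboundary can force a marker word to appear and can cancel all interaction across it, for an arbitrary continuous potential.

Section \ref{sec:prelim} contains the definitions and the description of the eigenvalues. Section \ref{sec:regeneration} proves the lemma just mentioned, and Section \ref{sec:mixtures} uses it to produce prescribed mixtures of eigenmeasures. The main theorem is proved in Section \ref{sec:realization}, and its consequences in Section \ref{sec:consequences}.

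\section{Eigenmeasures on Generalized Countable Markov Shifts}\label{sec:prelim}

\begin{mdframed}
\textbf{Standing hypothesis:} the alphabet $\A$ is $\mathbb N$ or a finite initial segment of it. The $0$-$1$ matrix $A$ over $\A$ is transitive, and it is not a permutation matrix.
\end{mdframed}

\subsection{The space $X_A$}

Write $X=X_A$. This space is locally compact, second countable, Hausdorff and totally disconnected, and we fix a compatible metric on it. It equals $\Sigma_A$ when $A$ is row-finite, and it is compact exactly when $\mathcal O_A$ is unital. We need only the following facts from \cite{EL} and \cite[Chapter 4]{Ra}.
\begin{itemize}
\item[(X1)] The domain $U$ of the shift $\sigma$ is the disjoint union of non-empty compact open sets $C_i$, $i\in\A$. The shift maps $C_i$ homeomorphically onto a compact open set $D_i$, and the $D_i$ cover $X$. The set $C_j$ lies in $D_i$ if $A(i,j)=1$, and it is disjoint from $D_i$ otherwise.
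\item[(X2)] For a word $\alpha=\alpha_0\cdots\alpha_{k-1}$ let $C_\alpha=\bigcap_{t<k}\sigma^{-t}C_{\alpha_t}$. Then $\bigcap_kC_{x_0\cdots x_k}=\{x\}$ for $x\in\Sigma_A$. The set $\Sigma_A$ is dense, and its complement is $Y_A=\bigcup_{k\ge0}\sigma^{-k}(X\setminus U)$.
\end{itemize}
All words below are admissible. If $\alpha$ ends in $i$, then $y\mapsto\alpha y$ denotes the homeomorphism $D_i\to C_\alpha$ inverse to $\sigma^{|\alpha|}$. By (X2) and compactness, every non-empty open set contains a cylinder $C_\alpha$. A set of letters is \emph{transitive} if the restriction of $A$ to it is transitive. Every finite set of letters lies in a finite transitive one.

If $\A_0\subseteq\A$ is finite, then
\begin{equation}\label{eq:diam}
\max\{\diam C_\alpha:\alpha\in\A_0^k\}\longrightarrow0\qquad(k\to\infty).
\end{equation}
Otherwise K\"onig's lemma would give a point of $\Sigma_A$ whose cylinders do not shrink, against (X2).

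A \emph{potential} is an element of $C(U)$, the space of continuous real functions on $U$. We give this space the topology of uniform convergence on compact sets. It is defined by the complete translation invariant metric associated to
\[
\|F\|=\sum_{i\in\A}2^{-i}\min\Big\{1,\sup_{C_i}|F|\Big\}.
\]
A set of potentials is \emph{bounded} if it is uniformly bounded on each $C_i$. Birkhoff sums are written
\[
F[\alpha,y]=\sum_{t<|\alpha|}F(\sigma^t(\alpha y)).
\]
By \eqref{eq:diam}, for each finite $\A_0$ the oscillation of $F[\alpha,\cdot]$ is $o(k)$, uniformly in $\alpha\in\A_0^k$.

\subsection{Eigenmeasures and coboundaries}

Fix a non-empty compact open set $\Omega\subseteq X$, which serves to normalize measures. When $X$ is compact we take $\Omega=X$. Radon measures on $X$ carry the weak$^*$ topology given by $C_c(X)$.

\begin{definition}
Let $\theta=(\beta,\lambda)\in(0,\infty)^2$. A $\theta$-eigenmeasure of $F$ is a non-zero Radon measure $\mu$ on $X$ such that
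\begin{equation}\label{eq:eigen}
\int L_{\beta F}f\,d\mu=\lambda\int f\,d\mu\quad\text{for all }f\in C_c(U),\qquad L_{\beta F}f(y)=\sum_{\sigma x=y}e^{\beta F(x)}f(x).
\end{equation}
It is normalized if $\mu(\Omega)=1$. The set of normalized $\theta$-eigenmeasures is $M_\theta(F)$, and $\D(F)=\{\theta:M_\theta(F)\ne\emptyset\}$.
\end{definition}

Equation \eqref{eq:eigen} is equivalent to
\begin{equation}\label{eq:words}
\mu(\alpha B)=\lambda^{-|\alpha|}\int_Be^{\beta F[\alpha,y]}\,d\mu(y)
\end{equation}
for all words $\alpha$ and all Borel sets $B\subseteq D_i$, where $i$ is the last letter of $\alpha$.

\begin{lemma}\label{lem:compact}
Let $K\subseteq X$ be compact and $O\subseteq X$ non-empty and open. There is a constant $C$ such that $\mu(K)\le C\mu(O)$ for every $\theta$-eigenmeasure $\mu$ of $F$, uniformly for $F$ in a bounded set and $\theta$ in a compact set. Consequently, if $F_k\to F$, $\theta_k\to\theta$ and $\mu_k\in M_{\theta_k}(F_k)$, then a subsequence of $(\mu_k)$ converges to an element of $M_\theta(F)$.
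\end{lemma}

\begin{proof}
Cover $K$ by finitely many sets $D_i$. For each of them, transitivity gives a word $\alpha$ ending in $i$ with $C_\alpha\subseteq O$. By \eqref{eq:words}, $\mu(D_i)$ is at most a constant times $\mu(C_\alpha)$. Taking $O=\Omega$, we see that the $\mu_k$ are uniformly bounded on compact sets. Both \eqref{eq:eigen} and the normalization pass to the limit.
\end{proof}

For $u\in C(X)$ put $\partial u=u-u\circ\sigma\in C(U)$. Let $\B$ be the closure of the space of these coboundaries. By \eqref{eq:words},
\begin{equation}\label{eq:tilt}
\mu\text{ is a $\theta$-eigenmeasure of }F\iff e^{\beta u}\mu\text{ is a $\theta$-eigenmeasure of }F+\partial u.
\end{equation}

\subsection{Pressure and eigenvalues}

For a finite transitive set $\A_0$ put $Z_k(F,\A_0)=\sum_{\alpha\in\A_0^k}\sup_ye^{F[\alpha,y]}$, and define
\[
P(F)=\sup_{\A_0}\ \lim_k\frac1k\log Z_k(F,\A_0)\in(-\infty,\infty].
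\]
This is the supremum of the topological pressures of $F$ on the finite transitive subshifts. It is the Gurevich pressure for locally H\"older potentials on mixing shifts \cite{Sarig}.

\begin{remark}\label{rem:same}
Suppose $F-F_0\in\B$. Then $F$ and $F_0$ have the same integral for every compactly supported invariant probability on $\Sigma_A$. So they have the same periodic orbit sums, and $P(\beta F)=P(\beta F_0)$ for all $\beta\in\R$ by the variational principle. If $\A$ is finite, $\beta F$ and $\beta F_0$ also have the same equilibrium states.
\end{remark}

Versions of the next result are known under additional hypotheses, see \cite{Sarig,Shw,BEFR}. We include a proof for continuous potentials.

\begin{proposition}\label{prop:eigenvalues}
If $\A$ is finite, then $\D(F)=\{(\beta,\lambda):\lambda=e^{P(\beta F)}\}$. If $\A$ is infinite, then $\D(F)=\{(\beta,\lambda):\lambda\ge e^{P(\beta F)}\}$. In particular, $\D(F)$ depends only on the coset $F+\B$.
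\end{proposition}

\begin{proof}
Let $\mu\in M_\theta(F)$. By \eqref{eq:words}, Lemma \ref{lem:compact} and the bound on oscillations,
\[
\sum_{\alpha\in\A_0^k}\mu(C_\alpha)=\lambda^{-k}e^{o(k)}Z_k(\beta F,\A_0).
\]
The left side is bounded, so $\lambda\ge e^{P(\beta F)}$. If $\A=\A_0$ is finite, the left side is $1$ and equality holds. In this case the Schauder--Tychonoff theorem, applied to $\mu\mapsto L_{\beta F}^*\mu/\mu(L_{\beta F}1)$, provides an eigenmeasure.

Now let $\A$ be infinite and $\lambda\ge e^{P(\beta F)}$. Exhaust $\A$ by increasing finite transitive sets $\A_n$. Choose a letter $j\notin\A_n$ which may follow a letter of $\A_n$, and a point $x_n\in C_j$. With $\lambda_n=\lambda e^{1/n}$, put
\[
m_n=\sum_\alpha\lambda_n^{-|\alpha|}e^{\beta F[\alpha,x_n]}\delta_{\alpha x_n},
\]
where $\alpha$ runs over the words in $\A_n$ which may precede $j$, including the empty word. This measure is finite. It satisfies \eqref{eq:words}, with $\lambda_n$, for all words over $\A_n$, and $m_n(\Omega)>0$ for large $n$. For each $K$, the proof of Lemma \ref{lem:compact} uses only finitely many words. Hence a subsequence of $m_n/m_n(\Omega)$ converges, and its limit lies in $M_\theta(F)$.
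\end{proof}

\subsection{Phase diagrams}

The following definition is that of \cite{BEK,ET}, where $D=\R$.

\begin{definition}
A proper simplex bundle over a locally compact metric space $D$ is a second countable locally compact Hausdorff space $S$ with a proper continuous map $\pi:S\to D$, such that
\begin{itemize}
\item[$(i)$] each fibre $S_\theta=\pi^{-1}(\theta)$ is empty or a compact metrizable Choquet simplex;
\item[$(ii)$] the space $\Aff(S)$ of continuous real functions which are affine on each fibre separates the points of $S$.
\end{itemize}
Its base is the closed set $\pi(S)$. An isomorphism is a homeomorphism which commutes with the projections and is affine on fibres.
\end{definition}

\begin{definition}
The phase diagram of $F$ is $\M(F)=\{(\theta,\mu):\mu\in M_\theta(F)\}$, with the product topology and the projection onto $\theta$.
\end{definition}

\begin{proposition}
$\M(F)$ is a proper simplex bundle over $(0,\infty)^2$ with base $\D(F)$.
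\end{proposition}

\begin{proof}
Properness is Lemma \ref{lem:compact}. The coordinates of $\theta$ and the functions $\mu\mapsto\mu(O)$, with $O$ compact open, separate points. The infimum of two measures satisfying \eqref{eq:words} satisfies it again. So $M_\theta(F)$, when non-empty, is a compact base of a lattice cone, that is, a Choquet simplex.
\end{proof}

\section{Regeneration by Coboundaries}\label{sec:regeneration}

Fix a letter $b$. By the standing hypothesis there are two different words $c_1,c_2$ which may follow $b$ and which contain $b$ exactly once, as their last letter. Put
\[
c=c_1c_2,\qquad c'=c_2c_1,\qquad p=|c|=|c'|.
\]
The words $c$ and $c'$ can be concatenated freely. They are different, so $cc'$ does not occur in any power of $c$. Moreover, $c$ is not a power of a shorter word, so it occurs in a power of $c$ only at positions divisible by $p$.

The next lemma creates a random label $\ell$ with a prescribed law. The functions $\chi_\ell$ which read the label change very slowly along orbits. At the same time, it makes all the eigenmeasures with the same parameter nearly agree on a given set.

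\begin{lemma}[Regeneration]\label{lem:regeneration}
Let $F$ be a potential, $\Theta\subseteq\D(F)$ compact, $O\subseteq X$ compact open, and $\varepsilon>0$. Let $\Lambda$ be a non-empty finite set with a function $h:\Lambda\to\mathbb N_0$. There are $u\in C(X)$, continuous functions $\chi_\ell:X\to[0,1]$ with disjoint supports, and compact open sets $G_\ell\subseteq U$ with $\chi_\ell=1$ on $G_\ell$, for $\ell\in\Lambda$, such that
\[
\|\partial u\|<\varepsilon,\qquad\|\partial\chi_\ell\|<\varepsilon.
\]
Moreover, with $G=\bigcup_\ell G_\ell$, the following hold for all $\theta\in\Theta$ and $\mu\in M_\theta(F+\partial u)$:
\begin{itemize}
\item[$(a)$] $\mu((\Omega\cup O)\setminus G)<\varepsilon$;
\item[$(b)$] $\mu(\Omega\cap G_\ell)=q_\ell(\theta)\,\mu(\Omega\cap G)$, where $q_\ell(\theta)=\lambda^{-ph(\ell)}\big/\sum_{\ell'}\lambda^{-ph(\ell')}$;
\item[$(c)$] the ratio $\mu(O\cap G)/\mu(\Omega\cap G)$ depends on $\theta$ but not on $\mu$.
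\end{itemize}
\end{lemma}

\begin{proof}
Choose a word $\omega$ ending in $b$ with $C_\omega\subseteq\Omega$. Choose a finite transitive set $\A_0$ which contains the letters of $\omega$ and $c$ and satisfies $\sum_{i\notin\A_0}2^{-i}<\varepsilon/2$. If $\A$ is finite, take $\A_0=\A$. Put $\eta=\varepsilon/200$.

Assign to the labels $\ell$ distinct concatenations of $|\Lambda|$ words from $\{c,c'\}$. Let $a_\ell$ be the word assigned to $\ell$, followed by $c^{h(\ell)}$. No $a_\ell$ is a prefix of another, each ends in $b$, and $|a_\ell|=p|\Lambda|+ph(\ell)$.

\medskip
\noindent\textbf{Step 1: the marker.}
If $\A$ is finite, put $m=c^L$. If $\A$ is infinite, fix a word $m_0$ which ends in $b$ and whose first letter lies outside $\A_0$ but may follow a letter of $\A_0$, and put $m=m_0c^L$. Let $W$ be the set of words $\alpha$ over $\A_0$, possibly empty, such that $\alpha m$ is admissible.

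By \eqref{eq:diam}, for large $L$ the following holds for all $\alpha\in W$: the oscillation of $F$ on $C_{\alpha m}$ is at most $\eta$, and $\one_\Omega$ and $\one_O$ are constant on $C_{\alpha m}$. Step 2 imposes one more lower bound on $L$. After $L$ is fixed, we let an integer $N$ tend to infinity.

For $\alpha\in W$, let $r(\alpha)$ be the largest position $t<|\alpha|$ at which an occurrence of $m$ starts in $\alpha m$, and let $r(\alpha)=0$ if there is none. Define
\[
s(\alpha)=\begin{cases}
\max\big\{\big||\alpha|-4N\big|,\ r(\alpha)\big\}/N,&\text{if $\A$ is finite;}\\
|\alpha|/N,&\text{if $\A$ is infinite.}
\end{cases}
\]
This function has three properties.
\begin{itemize}
\item[(s1)] If $i$ is a letter and $i\alpha\in W$, then $|s(i\alpha)-s(\alpha)|\le1/N$. This is immediate.
\item[(s2)] The words with $s(\alpha)<2$ have length less than $6N$, and their cylinders $C_{\alpha m}$ are pairwise disjoint. Indeed, a point of such a cylinder determines $|\alpha|$. It is the first position $\ge2N$ at which $m$ occurs if $\A$ is finite, and the position of the first letter outside $\A_0$ if $\A$ is infinite.
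\item[(s3)] Either $s=4$ on the empty word, or $C_m$ is disjoint from all the $C_i$ with $i\in\A_0$.
\end{itemize}

\medskip
\noindent\textbf{Step 2: the cost of the marker.}
Fix a label $\ell_0$. We claim that for large $N$, all $\theta\in\Theta$ and all $\nu\in M_\theta(F)$,
\begin{equation}\label{eq:cost}
\nu\Big(\Omega\cap\bigcup_{s(\alpha)\le1/2}C_{\alpha ma_{\ell_0}}\Big)\ge e^{-\beta\eta N}.
\end{equation}
If $\A$ is infinite, fix $\alpha\in W$ beginning with $\omega$. Lemma \ref{lem:compact} bounds $\nu(C_{\alpha ma_{\ell_0}})$ below by a positive constant. The claim follows because $\beta$ is bounded away from $0$ on $\Theta$.

Suppose that $\A$ is finite. Group the words of length $k$ according to their first and last letters. One group $V$ carries at least $|\A|^{-2}$ of the mass of $\nu$. By \eqref{eq:words},
\[
\sum_{v\in V}\lambda^{-k}\sup_ye^{\beta F[v,y]}\ge|\A|^{-2}.
\]
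Choose connecting words $v',v''$ of length at most $|\A|$ such that the \emph{block} $\hat v=cc'v'vv''$ is admissible and ends in $b$, for every $v\in V$. These blocks have a common length $k'$, with $k+2p\le k'\le k+2p+2|\A|$, and they can be concatenated freely. The oscillation of $F[v,\cdot]$ is $o(k)$. So we can fix $k$, independently of $\theta$ and $\nu$, such that
\begin{equation}\label{eq:blocks}
\sum_{v\in V}\lambda^{-k'}\inf_ye^{\beta F[\hat v,y]}\ge e^{-\beta\eta k/5}.
\end{equation}
We now require $|m|\ge|\omega|+2(k+2p+2|\A|)$. Consider the words
\[
\alpha=\omega\,\hat v_1\cdots\hat v_n\,c',\qquad n=\lfloor4N/k'\rfloor,\quad v_1,\dots,v_n\in V.
\]
Suppose that an occurrence of $m$ in $\alpha m$ starts at $t<|\alpha|$. If $t$ is not beyond the start of $\hat v_n$, this occurrence contains a whole block. Then it contains $cc'$, which is impossible. Otherwise it contains the copy of $c$ at position $|\alpha|$, so $|\alpha|-t$ is a positive multiple of $p$. Then $\alpha$ ends in $c$, which is again impossible.

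Hence $r(\alpha)=0$, and $s(\alpha)\le1/2$ for large $N$. By \eqref{eq:words} and \eqref{eq:blocks}, the cylinders $C_{\alpha ma_{\ell_0}}$ have total measure at least a positive constant times $e^{-\beta\eta kn/5}\ge e^{-4\beta\eta N/5}$. This proves \eqref{eq:cost}.

\medskip
\noindent\textbf{Step 3: the coboundary.}
Fix $x_*\in C_m$. For $\alpha\in W$, $\ell\in\Lambda$ and $y\in D_b$ put
\[
R(\alpha,\ell,y)=F[\alpha,x_*]-F[\alpha ma_\ell,y].
\]
By the choice of $L$, prefixing a letter of $\A_0$ to $\alpha$ changes $R$ by at most $\eta$. For the empty word, $R$ is bounded independently of $N$. So for large $N$ we have $|R|\le7\eta N$ whenever $s(\alpha)<2$.

For $x=\alpha ma_\ell y$ with $s(\alpha)<2$, define
\[
\chi_\ell(x)=\min\{1,2-s(\alpha)\},\qquad
u(x)=\chi_\ell(x)R(\alpha,\ell,y)+32\eta N\max\{0,1-s(\alpha)\}.
\]
Extend these functions by zero, and put $G_\ell=\bigcup_{s(\alpha)\le1}C_{\alpha ma_\ell}$. By (s2), the functions are well defined and continuous. The first term of $u$ cancels the interaction across the marker, and the second one rewards its presence.

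Write $u=\sum_{\alpha\in W}u_\alpha$, where $u_\alpha$ is the part defined through $\alpha$, and $u_\alpha=0$ if $s(\alpha)\ge2$. Let $x\in C_i$ with $i\in\A_0$. By (s3),
\[
\partial u(x)=\sum_{\alpha:\ i\alpha\in W}\big(u_{i\alpha}(x)-u_\alpha(\sigma x)\big).
\]
By (s2), at most two terms are non-zero. By (s1) and the bounds on $R$, each has modulus at most $\eta+7\eta+32\eta$. Thus $|\partial u(x)|\le80\eta$. In the same way $|\partial\chi_\ell(x)|\le2/N$. So $\|\partial u\|<\varepsilon$, and $\|\partial\chi_\ell\|<\varepsilon$ for large $N$.

\medskip
\noindent\textbf{Step 4: the eigenmeasures.}
By \eqref{eq:tilt}, $\mu$ is the normalization of $e^{\beta u}\nu$ for some $\nu\in M_\theta(F)$. Outside $G$ we have $u\le7\eta N$. On the set in \eqref{eq:cost} we have $u\ge9\eta N$. Therefore
\[
\mu((\Omega\cup O)\setminus G)\le\nu(\Omega\cup O)\,e^{-\beta\eta N}.
\]
By Lemma \ref{lem:compact}, this gives $(a)$ for large $N$.

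If $s(\alpha)\le1$, the term $R$ cancels the Birkhoff sum in \eqref{eq:words}, and we get
\[
\int_{C_{\alpha ma_\ell}}e^{\beta u}\,d\nu
=\Big(\lambda^{-|\alpha m|}e^{\beta F[\alpha,x_*]+32\beta\eta N(1-s(\alpha))}\Big)\cdot\lambda^{-|a_\ell|}\cdot\nu(D_b).
\]
For fixed $\theta$, the three factors depend only on $\alpha$, on $\ell$ and on $\nu$, respectively. Since $\one_\Omega$ and $\one_O$ are constant on each $C_{\alpha m}$, summing over $\alpha$ gives $(b)$ and $(c)$.
\end{proof}

\begin{definition}
A potential $F$ has uniqueness if $M_\theta(F)$ is a single point for every $\theta\in\D(F)$. We denote this point by $\nu_\theta(F)$.
\end{definition}

In this case $\theta\mapsto\nu_\theta(F)$ is continuous, by Lemma \ref{lem:compact}. By \eqref{eq:tilt}, every $F+\partial u$ has uniqueness as well.

\begin{theorem}\label{thm:generic}
For every potential $F_0$, the potentials with uniqueness form a dense $G_\delta$ subset of $F_0+\B$.
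\end{theorem}

\begin{proof}
Fix a compact set $\Theta\subseteq\D(F_0)$, a compact open set $O$ and $\delta>0$. Consider the potentials $F\in F_0+\B$ such that $|\mu(O)-\mu'(O)|<\delta$ for all $\theta\in\Theta$ and $\mu,\mu'\in M_\theta(F)$. They form an open set, by Lemma \ref{lem:compact}.

To see that this set is dense, apply Lemma \ref{lem:regeneration} to any $F\in F_0+\B$, with one label and with a sequence $\varepsilon\to0$. The numbers $\mu(O)$ remain bounded, by Lemma \ref{lem:compact}. So by $(a)$ they differ from the ratio in $(c)$ by an amount which tends to $0$ uniformly. The result follows from Baire's theorem, applied to countably many triples $(\Theta,O,\delta)$.
\end{proof}

\section{Mixtures of Eigenmeasures}\label{sec:mixtures}

In this section $F$ has uniqueness and $\nu_\theta=\nu_\theta(F)$. We first show that slowly varying functions are asymptotically independent of every fixed observable.

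\begin{lemma}\label{lem:independence}
Let $F_k\to F$, $\theta_k\to\theta\in\D(F)$ and $\mu_k\in M_{\theta_k}(F_k)$. Let $\zeta^k:X\to[0,1]^d$ be continuous, with $\|\partial\zeta_j^k\|\to0$ for each $j$. Then there is a probability $\tau$ on $[0,1]^d$ such that, along a subsequence,
\[
\int\Phi(x,\zeta^k(x))\,d\mu_k(x)\longrightarrow\iint\Phi(x,z)\,d\nu_\theta(x)\,d\tau(z)
\]
for all $\Phi\in C_c(X\times[0,1]^d)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:compact}, along a subsequence the images of $\mu_k$ under $x\mapsto(x,\zeta^k(x))$ converge to a Radon measure $\tilde\mu$. Let $g\ge0$ be continuous on $[0,1]^d$ and let $f\in C_c(U)$. The functions
\[
L_{\beta_kF_k}\big(f\cdot(g\circ\zeta^k)\big)-(g\circ\zeta^k)\,L_{\beta F}f
\]
are supported in a fixed compact set and tend to $0$ uniformly. Hence the measure $f\mapsto\tilde\mu(f\otimes g)$ on $X$ satisfies \eqref{eq:eigen}. By uniqueness it equals $\tau(g)\nu_\theta$, where $\tau(g)=\tilde\mu(\one_\Omega\otimes g)$. Thus $\tilde\mu=\nu_\theta\otimes\tau$.
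\end{proof}

For a finite set $\T\subseteq C_c(X)$ we use the seminorm $|\mu|_\T=\max_{f\in\T}|\mu(f)|$. For $w=(w_1,\dots,w_d)\in C(X)^d$ we write $z\cdot w=\sum_jz_jw_j$, and we define
\[
K_\theta(F,w)=\Big\{\int\nu_\theta\big(F+\partial(z\cdot w)\big)\,d\tau(z):\ \tau\text{ a probability on }[0,1]^d\Big\}.
\]
The integrand is the normalization of $e^{\beta z\cdot w}\nu_\theta$, so it is jointly continuous in $(\theta,z)$. The next lemma confines the eigenmeasures when the constant $z$ is replaced by a slowly varying function.

\begin{lemma}\label{lem:trap}
Let $w\in C(X)^d$, let $\Theta\subseteq\D(F)$ be compact, let $\T\subseteq C_c(X)$ be finite, and let $\varepsilon>0$. There is $\rho>0$ with the following property. Suppose that $\zeta:X\to[0,1]^d$ is continuous, $H$ is a potential, and
\[
\max_j\|\partial\zeta_j\|\le\rho,\qquad\|H-F-\partial(\zeta\cdot w)\|\le\rho.
\]
Then, for $\theta\in\Theta$, every $\mu\in M_\theta(H)$ is within $\varepsilon$ of $K_\theta(F,w)$ for $|\cdot|_\T$.
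\end{lemma}

\begin{proof}
Otherwise there are counterexamples $\zeta^k,H_k,\theta_k,\mu_k$ for $\rho=1/k$, and we may assume $\theta_k\to\theta$. The potentials $F_k=H_k-\partial(\zeta^k\cdot w)$ tend to $F$. By \eqref{eq:tilt}, $\mu_k$ is the normalization of $e^{\beta_k\zeta^k\cdot w}\mu_k'$ for some $\mu_k'\in M_{\theta_k}(F_k)$. By Lemma \ref{lem:independence}, a subsequence of $(\mu_k)$ converges to the normalization of $\int e^{\beta z\cdot w}\nu_\theta\,d\tau(z)$. This measure belongs to $K_\theta(F,w)$. By joint continuity, it is a limit of elements of $K_{\theta_k}(F,w)$, which is a contradiction.
\end{proof}

Now we realize prescribed mixtures. Let $\Delta_d$ be the simplex of probability vectors in $\R^d$.

\begin{lemma}[Steering]\label{lem:steer}
Let $w,\Theta,\T,\varepsilon$ be as in Lemma \ref{lem:trap}, let $O$ be compact open, and let $P_1,\dots,P_{d'}:\Theta\to\Delta_d$ be continuous. Put $\nu_\theta^j=\nu_\theta(F+\partial w_j)$. There are $u\in C(X)$, a continuous map $\zeta:X\to[0,1]^d$ and $w'\in C(X)^{d'}$ such that
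\begin{equation}\label{eq:small}
\|\partial u\|,\quad\|\partial\zeta_j\|,\quad\|\partial\zeta\cdot(w\circ\sigma)\|,\quad\Big\|\sum_i|\partial w_i'|\Big\|
\end{equation}
are all less than $\varepsilon$, and such that $F'=F+\partial u+\partial(\zeta\cdot w)$ has the following properties.
\begin{itemize}
\item[$(i)$] For $\theta\in\Theta$, the measure $\mu_\theta^i=\nu_\theta(F'+\partial w'_i)$ satisfies
\[
\Big|\mu_\theta^i-\sum_jP_{ij}(\theta)\nu_\theta^j\Big|_\T\le\varepsilon,\qquad
|\mu_\theta^i(\one_\Omega\zeta_j)-P_{ij}(\theta)|\le\varepsilon.
\]
\item[$(ii)$] For $\theta\in\Theta$, every element of $K_\theta(F',w')$ is within $\varepsilon$ of $\conv\{\nu_\theta^1,\dots,\nu_\theta^d\}$ for $|\cdot|_\T$.
\item[$(iii)$] There are finitely many compact open sets covering $\Omega$, one of which contains $O\setminus U$, such that each has measure at most $\varepsilon$ for every element of $K_\theta(F',w')$, $\theta\in\Theta$.
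\end{itemize}
\end{lemma}

\begin{proof}
\textbf{Step 1: the labels.}
Put $Z_j(\theta)=\int_\Omega e^{\beta w_j}\,d\nu_\theta$. We look for a finite set $\Lambda$ in which each label has a type $j(\ell)\in\{1,\dots,d\}$, a height $h(\ell)\in\mathbb N_0$ and a vector of energies $J(\ell)\in\R^{d'}$. For $z\in[0,1]^{d'}$, let $\gamma(\theta,z)$ be the probability vector on $\Lambda$ with
\[
\gamma_\ell(\theta,z)\quad\text{proportional to}\quad\lambda^{-ph(\ell)}e^{\beta z\cdot J(\ell)}Z_{j(\ell)}(\theta).
\]
Given $\varepsilon'>0$, we require, for all $\theta\in\Theta$ and all $i,j,\ell,z$,
\begin{equation}\label{eq:labels}
\Big|\sum_{\ell:\ j(\ell)=j}\gamma_\ell(\theta,e_i)-P_{ij}(\theta)\Big|<\varepsilon',\qquad\gamma_\ell(\theta,z)<\varepsilon'.
\end{equation}
Here $e_i$ is the $i$-th basis vector.

After a small perturbation we may assume $P_{ij}>0$. Put $\xi_1=e^\beta$ and $\xi_2=\lambda^{-p}$. The coordinates $\xi_1/(1+\xi_1)$ and $\xi_2/(1+\xi_2)$ embed $\Theta$ in the unit square. Extend the functions $P_{ij}/Z_j$ to positive continuous functions on the square. Their Bernstein polynomials of order $n$ converge to them uniformly, and have the form
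\[
(1+\xi_1)^{-n}(1+\xi_2)^{-n}Q_{ij}(\xi_1,\xi_2),
\]
where $Q_{ij}$ is a polynomial with positive coefficients. Approximate the coefficients by rationals and multiply them all by one large integer. Common factors disappear on normalizing. So we obtain polynomials $Q_{ij}$, with integer coefficients larger than $1/\varepsilon'$, such that the normalization of $(Z_jQ_{ij})_j$ is uniformly as close to $P_i$ as we wish.

For each pair $(i,j)$ and each monomial $\xi_1^a\xi_2^h$ of $Q_{ij}$, create as many labels as its coefficient. Give them type $j$, height $h$, and energies $J_i=a$ and $J_{i'}=-T$ for $i'\ne i$. For large $T$, the first inequality in \eqref{eq:labels} holds. The second holds because each label is one of more than $1/\varepsilon'$ identical ones.

\medskip
\noindent\textbf{Step 2: the functions.}
Apply Lemma \ref{lem:regeneration} to $F,\Theta,O,\Lambda,h$ with tolerance $1/k$. We get $u^k$, $\chi_\ell^k$ and $G_\ell^k$. Put
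\[
\zeta_j^k=\sum_{\ell:\ j(\ell)=j}\chi_\ell^k,\qquad w_i'^{\,k}=\sum_\ell J_i(\ell)\chi_\ell^k,\qquad F'^{\,k}=F+\partial u^k+\partial(\zeta^k\cdot w).
\]
The quantities \eqref{eq:small} tend to $0$ as $k\to\infty$. The measure $\mu^k_{\theta,z}=\nu_\theta(F'^{\,k}+\partial(z\cdot w'^{\,k}))$ is the normalization of
\begin{equation}\label{eq:density}
\exp\Big(\beta\sum_\ell\chi_\ell^k\,\big(w_{j(\ell)}+z\cdot J(\ell)\big)\Big)\ \nu_\theta(F+\partial u^k).
\end{equation}

Let $(\theta_k,z_k)\to(\theta,z)$. Apply Lemma \ref{lem:independence} to the measures $\nu_{\theta_k}(F+\partial u^k)$ and the maps $(\chi_\ell^k)_\ell$. By parts $(a)$ and $(b)$ of Lemma \ref{lem:regeneration}, the only possible limit $\tau$ is $\sum_\ell q_\ell(\theta)\delta_{e_\ell}$. Inserting this in \eqref{eq:density}, we get for $f\in C_c(X)$
\[
\mu^k_{\theta_k,z_k}(f)\to\sum_\ell\gamma_\ell(\theta,z)\,\nu_\theta^{j(\ell)}(f),\qquad
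\mu^k_{\theta_k,z_k}(\one_\Omega\chi_\ell^k)\to\gamma_\ell(\theta,z).
\]
The density in \eqref{eq:density} is bounded above and below on $\Omega\cup O$, uniformly in $k$. So we also have $\mu^k_{\theta_k,z_k}((\Omega\cup O)\setminus G^k)\to0$.

The same argument applies along every subsequence, and the limits are continuous in $(\theta,z)$. Hence the convergence is uniform on $\Theta\times[0,1]^{d'}$. Choose $\varepsilon'$ small and then $k$ large. Taking $z=e_i$ gives $(i)$. Averaging over $z$ gives $(ii)$, and it gives $(iii)$ for the sets $(\Omega\cup O)\setminus G^k$ and $\Omega\cap G_\ell^k$.
\end{proof}

\section{Realization of Phase Diagrams}\label{sec:realization}

\subsection{Finite dimensional approximation of a bundle}

We use two classical facts. Every metrizable Choquet simplex is the inverse limit of a sequence of finite dimensional simplices under affine surjections \cite{LL}. A linear space of continuous affine functions on a compact convex set is dense among all of them if it contains the constants and separates points \cite[Section I.1]{Alf}.

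\begin{lemma}\label{lem:approx}
Let $S$ be a proper simplex bundle, $\Theta\subseteq\pi(S)$ compact, $\Phi\in\Aff(S)^r$ and $\varepsilon>0$. There are $d\in\mathbb N$, a map $f:S\to\Delta_d$ with coordinates in $\Aff(S)$, and continuous maps $P_1,\dots,P_d:\Theta\to\R^r$ such that
\begin{itemize}
\item[$(i)$] $|\Phi(s)-\sum_if_i(s)P_i(\pi(s))|<\varepsilon$ whenever $\pi(s)\in\Theta$;
\item[$(ii)$] $P_i(\theta)\in\conv\{\Phi(s):\pi(s)\in\Theta,\ |\pi(s)-\theta|<\varepsilon\}$ for all $i$ and all $\theta\in\Theta$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $\theta\in\Theta$. By the two facts above, on $S_\theta$ the map $\Phi$ is within $\varepsilon/3$ of an affine function of some continuous affine surjection $g:S_\theta\to\Delta_n$. Choose $s_l\in S_\theta$ with $g(s_l)=e_l$. Then
\begin{equation}\label{eq:local}
\Big|\Phi-\sum_lg_l\,\Phi(s_l)\Big|<\varepsilon
\end{equation}
on $S_\theta$. By the second fact, we can perturb the $g_l$ into restrictions of elements of $\Aff(S)$ which have sum $1$ and are strictly positive on $S_\theta$, keeping \eqref{eq:local}. Since $\pi$ is proper, positivity and \eqref{eq:local} persist over an open ball centred at $\theta$ of radius less than $\varepsilon$.

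Cover $\Theta$ by finitely many such balls $B_k$, with data $g_{kl}$ and $s_{kl}$. Choose continuous functions $\psi_k\ge0$, compactly supported in $B_k$, whose sum is at most $1$ and equals $1$ on $\Theta$. Choose continuous functions $\psi_k'$ with values in $[0,1]$ which equal $1$ on the support of $\psi_k$ and vanish outside $B_k$. Use as indices the pairs $(k,l)$ and one more symbol $*$, and put
\begin{align*}
f_*&=1-\sum_k\psi_k\circ\pi,& P_*&=\sum_k\psi_k\,\Phi(s_{k1}),\\
f_{kl}&=(\psi_k\circ\pi)\,g_{kl},& P_{kl}&=\psi_k'\,\Phi(s_{kl})+(1-\psi_k')P_*.
\end{align*}
Property $(ii)$ holds by construction. Property $(i)$ is an average of the inequalities \eqref{eq:local}.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $F_0$ be a potential, let $S$ be a proper simplex bundle over $(0,\infty)^2$ with base $\D(F_0)$, and let $\varepsilon_0>0$. There is $F\in F_0+\B$ with $\|F-F_0\|<\varepsilon_0$ such that $\M(F)$ is isomorphic to $S$. Moreover, every measure in $\M(F)$ is non-atomic and vanishes on $Y_A$.
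\end{theorem}

\begin{proof}
Put $\D=\D(F_0)$, which we may assume non-empty. Choose increasing non-empty compact sets $\Theta_n\subseteq\D$ whose interiors in $\D$ cover $\D$. Since $S$ is second countable, some sequence $\varphi_1,\varphi_2,\dots$ in $\Aff(S)$ separates points. Let $O_1,O_2,\dots$ list the compact open subsets of $X$.

\medskip
\noindent\textbf{Step 1: the induction.}
We construct potentials $F_n\in F_0+\B$ with uniqueness, vectors $w^n\in C(X)^{d_n}$, and maps $f^n:S\to\Delta_{d_n}$ with coordinates in $\Aff(S)$. They define
\[
\nu_\theta^{n,j}=\nu_\theta(F_n+\partial w_j^n),\qquad\Psi_n(s)=\sum_jf_j^n(s)\,\nu^{n,j}_{\pi(s)}.
\]
Theorem \ref{thm:generic} provides $F_1$ with $\|F_1-F_0\|<\varepsilon_0/2$. Put $d_1=1$, $w^1=0$ and $f^1=1$. Also put $\rho_0=\varepsilon_0/10$ and $\delta_0=\kappa_0=1$.

Suppose that $F_n,w^n,f^n$ are given. We make four choices, in this order.
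\begin{enumerate}
\item Choose a finite set $\T_n\subseteq C_c(X)$ containing $\one_{O_n}$. For $n\ge2$ it must also contain $\T_{n-1}$, the functions $\one_\Omega\zeta_j^{n-1}$, and the indicators of the sets given by Lemma \ref{lem:steer}$(iii)$ at the previous stage. Write $|\cdot|_n=|\cdot|_{\T_n}$, and put $\delta_n=\delta_{n-1}/(2\kappa_{n-1})$.
\item Choose $0<\rho_n\le\rho_{n-1}/2$ such that $5\rho_n$ has the property of Lemma \ref{lem:trap} for $F_n,w^n,\Theta_n,\T_n,\delta_n$.
\item Apply Lemma \ref{lem:approx} to $\Theta_n$ and $\Phi=(f^n,\varphi_1,\dots,\varphi_n)$, with a small $\varepsilon<\rho_n$. This gives $d_{n+1}$, a map $f^{n+1}$, and continuous maps $(P_i,P_i'):\Theta_n\to\R^{d_n}\times\R^n$. By part $(ii)$ of that lemma, $P_i$ takes values in $\Delta_{d_n}$.
\item Apply Lemma \ref{lem:steer} to $F_n,w^n,\Theta_n,\T_n,\varepsilon$, the set $O_1\cup\dots\cup O_n$ and the maps $P_i$. This gives $u^n$, $\zeta^n$, $w^{n+1}$ and
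\[
F_{n+1}=F_n+\partial u^n+\partial(\zeta^n\cdot w^n).
\]
\end{enumerate}
The maps $\theta\mapsto\nu_\theta^{n,j}$ are bounded and uniformly continuous on $\Theta_n$ for $|\cdot|_n$, and they are fixed before $\varepsilon$ is chosen. Hence, for $\varepsilon$ small enough, the following hold for all $\theta\in\Theta_n$ and $s,s'\in S_\theta$. Distances refer to $|\cdot|_n$.
\begin{itemize}
\item[(A$_n$)] $|\Psi_{n+1}(s)-\Psi_n(s)|_n\le\delta_n$ and $|\Psi_{n+1}(s)(\one_\Omega\zeta_j^n)-f_j^n(s)|\le\delta_n$.
\item[(B$_n$)] Each $\nu_\theta^{n+1,i}$ is within $\delta_n$ of $\conv\Psi_n(S_{\theta,n})$, where
\[
S_{\theta,n}=\{t\in S:\pi(t)\in\Theta_n,\ |\pi(t)-\theta|\le\delta_n\}.
\]
\item[(C$_n$)] Each element of $K_\theta(F_{n+1},w^{n+1})$ is within $\delta_n$ of $\conv\{\nu_\theta^{n,j}:j\le d_n\}$.
\item[(D$_n$)] $|\varphi_k(s)-\varphi_k(s')|\le\delta_n+\kappa_n\max_i|f_i^{n+1}(s)-f_i^{n+1}(s')|$ for $k\le n$, where
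\[
\kappa_n=1+\sum_i\sup_{\Theta_n}|P_i'|.
\]
\end{itemize}
Indeed, (A$_n$) combines Lemma \ref{lem:steer}$(i)$ with Lemma \ref{lem:approx}$(i)$, and (B$_n$) combines it with Lemma \ref{lem:approx}$(ii)$. Property (C$_n$) is Lemma \ref{lem:steer}$(ii)$, and (D$_n$) follows from Lemma \ref{lem:approx}$(i)$. We also take $\varepsilon\le\delta_n$.

\medskip
\noindent\textbf{Step 2: the potential.}
We have $\partial(\zeta\cdot w)=\zeta\cdot\partial w+\partial\zeta\cdot(w\circ\sigma)$. So the bounds on \eqref{eq:small} give
\[
\|F_{n+1}-F_n\|\le2\rho_n+\rho_{n-1}.
\]
Therefore $F_n$ converges to some $F\in F_0+\B$, and $\|F-F_1\|\le4\rho_0<\varepsilon_0/2$. By Proposition \ref{prop:eigenvalues}, $\D(F)=\D$. Furthermore,
\[
\|F-F_n-\partial(\zeta^n\cdot w^n)\|\le\rho_n+\sum_{k>n}(2\rho_k+\rho_{k-1})\le5\rho_n.
\]
By the choice of $\rho_n$, we conclude:
\begin{itemize}
\item[(E$_n$)] For $\theta\in\Theta_n$, each $\mu\in M_\theta(F)$ is within $\delta_n$ of $K_\theta(F_n,w^n)$ for $|\cdot|_n$.
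\end{itemize}

\medskip
\noindent\textbf{Step 3: the map.}
By (A$_n$), the numbers $\Psi_n(s)(O_k)$ converge for each $k$, uniformly over compact subsets of $\D$. So $\Psi_n(s)$ converges weakly$^*$ to a normalized Radon measure $\Psi(s)$. The map $\Psi$ is continuous and affine on fibres, and
\begin{equation}\label{eq:tail}
|\Psi(s)-\Psi_n(s)|_n\le2\delta_n\qquad\text{if }\pi(s)\in\Theta_n.
\end{equation}
Let $s\in S_\theta$. The potentials $F_n+\partial w_j^n$ converge to $F$, uniformly in $j$. By Lemma \ref{lem:compact}, for each test function the error that $\nu_\theta^{n,j}$ makes in equation \eqref{eq:eigen} for $F$ tends to $0$, uniformly in $j$. The same then holds for the average $\Psi_n(s)$. Thus $\Psi(s)\in M_\theta(F)$.

\medskip
\noindent\textbf{Step 4: injectivity.}
Let $s,s'\in S_\theta$ with $\Psi(s)=\Psi(s')$, and let $n$ be large. Since $\one_\Omega\zeta_i^{n+1}\in\T_{n+2}$, property (A$_{n+1}$) and \eqref{eq:tail} give
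\[
|\Psi(s)(\one_\Omega\zeta_i^{n+1})-f_i^{n+1}(s)|\le\delta_{n+1}+2\delta_{n+2}\le2\delta_{n+1},
\]
and likewise for $s'$. By (D$_n$), for $k\le n$,
\[
|\varphi_k(s)-\varphi_k(s')|\le\delta_n+4\kappa_n\delta_{n+1}=3\delta_n.
\]
Letting $n\to\infty$, we obtain $s=s'$.

\medskip
\noindent\textbf{Step 5: surjectivity.}
Let $\mu\in M_\theta(F)$ and let $n$ be large. Apply (E$_{n+2}$), (C$_{n+1}$), (B$_n$) and \eqref{eq:tail}, in this order. They show that $\mu$ is within $5\delta_n$ of $\conv\Psi(S_{\theta,n})$ for $|\cdot|_n$.

Fix $k$ and $\delta>0$. Since $\pi$ is proper and $\Psi$ is continuous, for large $n$ the set $\Psi(S_{\theta,n})$ lies within $\delta$ of $\Psi(S_\theta)$ for $|\cdot|_k$. So does its convex hull, because $\Psi(S_\theta)$ is convex. Hence $\mu$ is at distance $0$ from $\Psi(S_\theta)$ for every seminorm $|\cdot|_k$. Since $\Psi(S_\theta)$ is compact, it contains $\mu$.

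Thus $s\mapsto(\pi(s),\Psi(s))$ is a continuous bijection $S\to\M(F)$ which is affine on fibres. It is proper because $\pi$ is proper, so it is an isomorphism.

\medskip
\noindent\textbf{Step 6: atoms and finite words.}
Let $\mu\in M_\theta(F)$ and let $n$ be large. By (E$_{n+1}$), each set given by Lemma \ref{lem:steer}$(iii)$ at stage $n$ has $\mu$-measure at most $2\delta_n$. These sets cover $\Omega$, and one of them contains $(O_1\cup\dots\cup O_n)\setminus U$. Hence $\mu$ has no atom in $\Omega$, and $\mu(X\setminus U)=0$. By \eqref{eq:words} and (X2), $\mu(Y_A)=0$. Finally, every $y\in X$ has a preimage $\alpha y$ in $\Omega$, so \eqref{eq:words} shows that $y$ is not an atom.
\end{proof}

\section{Phase Transitions and KMS States}\label{sec:consequences}

\subsection{Different phase diagrams with the same pressure}

\begin{corollary}\label{cor:Fsigma}
Let $F_0$ be a potential and $E\subseteq\D(F_0)$. The following are equivalent:
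\begin{itemize}
\item[$(i)$] there is a potential $F$ with the same pressure function as $F_0$ such that $M_\theta(F)$ has more than one point exactly for $\theta\in E$;
\item[$(ii)$] $E$ is an $F_\sigma$ set.
\end{itemize}
\end{corollary}

\begin{proof}
Fix a compact open set $O$ and $n\in\mathbb N$. By Lemma \ref{lem:compact}, the set of $\theta$ for which two elements of $M_\theta(F)$ differ by at least $1/n$ on $O$ is closed. So $(i)$ implies $(ii)$.

Conversely, let $E=\bigcup_nE_n$ with $E_n$ closed. Let $\mathcal P$ be the simplex of probabilities on the compact space $\mathbb N\cup\{\infty\}$. Let $S$ consist of the pairs $(\theta,\tau)\in\D(F_0)\times\mathcal P$ such that $\tau(\{n\})=0$ whenever $\theta\notin E_n$. This set is closed, and its fibres are non-empty closed faces of $\mathcal P$. So it is a proper simplex bundle. Apply Theorem \ref{thm:main} and Remark \ref{rem:same}.
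\end{proof}

For a finite alphabet, $\D(F)$ is the graph of a continuous function, and we identify it with $(0,\infty)$. Theorem \ref{thm:main} and Remark \ref{rem:same} then read as follows.

\begin{corollary}\label{cor:finite}
Let $\A$ be finite and let $S$ be a proper simplex bundle over $(0,\infty)$ with non-empty fibres. Every $F_0\in C(\Sigma_A)$ is a uniform limit of potentials which have phase diagram $S$, and which have the same pressure and the same equilibrium states as $F_0$ at every temperature.
\end{corollary}

\begin{example}
Take the full shift on two symbols and $F_0=0$. There is a continuous potential with $P(\beta F)=\log2$ for all $\beta$ whose eigenprobabilities form the Poulsen simplex at every $\beta>0$. There is another one, with the same pressure, whose eigenprobability is unique exactly at the irrational $\beta>0$.
\end{example}

\begin{example}
Take the generalized renewal shift and $F_0(x)=\log x_0-\log(x_0+1)$. It is shown in \cite{Ra,BEFR} that the eigenprobability with eigenvalue $e^{P(\beta F_0)}$ is unique, and that it lives on $Y_A$ for $\beta$ above a critical value. The potentials of Theorem \ref{thm:main} have the same periodic orbit sums as $F_0$, hence the same Gurevich partition functions. Yet their eigenprobabilities live on $\Sigma_A$ at all temperatures and form any prescribed bundle. So, among continuous potentials, the partition functions do not detect the length-type phase transition.
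\end{example}

\subsection{KMS states}

Suppose that $X$ is compact. The algebra $\mathcal O_A$ is the C$^*$-algebra of the Renault--Deaconu groupoid of $(X,\sigma)$ \cite{Ren}. A potential $F$ determines a cocycle $c_F$ with $c_F(x,1,\sigma x)=F(x)$, and hence a flow given by $f\mapsto e^{itc_F}f$ on compactly supported functions. The \emph{KMS bundle} of $F$ is the set of pairs $(\beta,\phi)$, where $\beta\in\R$ and $\phi$ is a KMS$_\beta$ state for this flow. It is a proper simplex bundle over $\R$ \cite{ET}.

Restriction to $C(X)$ maps the KMS$_\beta$ states onto the $e^{\beta F}$-conformal probabilities, that is, the probabilities with $L_{-\beta F}^*\mu=\mu$. A conformal probability which vanishes on the eventually periodic points comes from exactly one KMS$_\beta$ state. These facts follow from Neshveyev's theorem \cite{Nesh} and the equivalence of the notions of conformality in \cite[Chapter 5]{Ra}.

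\begin{theorem}\label{thm:KMS}
Suppose that $X_A$ is compact, and let $S$ be a proper simplex bundle over $\R$ with base $I$. Then $S$ is isomorphic to the KMS bundle of a potential on $X_A$ if and only if one of the following holds:
\begin{itemize}
\item[$(i)$] $I=\emptyset$;
\item[$(ii)$] $I=[a,\infty)$ or $I=(-\infty,-a]$ for some $a>0$;
\item[$(iii)$] $\A$ is finite and $I=\{a\}$ for some $a\ne0$.
\end{itemize}
\end{theorem}

\begin{proof}
\textbf{Necessity.}
Put $g(\beta)=P(-\beta F)$ for $\beta\in\R$. By Proposition \ref{prop:eigenvalues}, the base of the KMS bundle is $\{g\le0\}$ if $\A$ is infinite, and $\{g=0\}$ if $\A$ is finite.

The function $g$ is convex and lower semicontinuous. The words $c,c'$ show that $g(0)>0$. For $t\ge1$ we have $Z_k(tH,\A_0)\le Z_k(H,\A_0)^t$ for every potential $H$, so $g(t\beta)\le tg(\beta)$. Hence $\{g\le0\}$ is empty or a closed half-line not containing $0$. This settles the infinite case.

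Let $\A$ be finite, and suppose for instance that $\{g\le0\}=[a,\infty)$. By continuity, $g(a)=0$. A convex function which is bounded above on $[a,\infty)$ is non-increasing there. So if $g(a')=0$ for some $a'>a$, then $g=0$ on $[a,a']$, and by convexity $g=0$ on $[a,\infty)$. Thus the base is $\{a\}$ or $[a,\infty)$.

\medskip
\noindent\textbf{Sufficiency.}
In case $(i)$ take $F=0$. Otherwise, since replacing $F$ by $-F$ reflects the bundle, we may assume $I\subseteq(0,\infty)$. We first find a potential $F_0$ whose KMS bundle has base $I$. It suffices to obtain a base of the same form, because rescaling $F_0$ adjusts $a$.
\begin{itemize}
\item In case $(iii)$ take $F_0=1$.
\item In case $(ii)$ with $\A$ infinite, take $F_0=i\log2$ on $C_i$. Then $Z_k(-F_0,\A_0)\le1$, so the base contains $1$ and is a half-line.
\item In case $(ii)$ with $\A$ finite, use a potential of Hofbauer's type \cite{Hof}. Fix a simple cycle in the graph of $A$. Let $n(x)\in\mathbb N\cup\{\infty\}$ be the least $n\ge1$ such that $x_{n-1}x_n$ is not an edge of the cycle, and put $F_0(x)=n(x)^{-1/2}$. This function is continuous and vanishes on the periodic orbit of the cycle, so $P(-\beta F_0)\ge0$. Cut a word at its edges outside the cycle. Each piece is determined by its first letter and its length $n$, and each piece but the last contributes at least $\sqrt n$ to the Birkhoff sum. Hence
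\[
Z_k(-\beta F_0,\A)\le|\A|\sum_{r\ge0}\Big(|\A|\sum_{n\ge1}e^{-\beta\sqrt n}\Big)^r.
\]
The right side is finite for large $\beta$. So $P(-\beta F_0)=0$ for large $\beta$, and the base is a half-line.
\end{itemize}

Define $\varrho:\D(-F_0)\to I$ by letting $\varrho(\beta,\lambda)$ be the point of $I$ nearest to $\beta$. The pull-back $\{(\theta,s):\varrho(\theta)=\pi(s)\}$ is a proper simplex bundle with base $\D(-F_0)$. Theorem \ref{thm:main} gives $F\in F_0+\B$ such that $\M(-F)$ is isomorphic to this pull-back.

By Remark \ref{rem:same}, the KMS bundle of $F$ has base $I$. Restricting the isomorphism to $\lambda=1$ identifies the bundle of $e^{\beta F}$-conformal probabilities with $S$. These measures have no atoms, and there are only countably many eventually periodic points. So restriction to $C(X)$ is a continuous proper bijection from the KMS bundle onto the bundle of conformal probabilities, and it is affine on fibres. Therefore it is an isomorphism.
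\end{proof}

\section{Conclusions and Further Research}

For continuous potentials, the matrix and the pressure determine the base of the phase diagram and leave the rest of it free. In particular, the simplicity of the diagrams found on renewal-type shifts in \cite{Ra,BEFR} depends on the potentials considered there. The present method leaves the following problems open.
\begin{itemize}
\item[$1.$] To find the best modulus of continuity for which Corollary \ref{cor:finite} holds with $F_0=0$. Lemma \ref{lem:trap} is proved by compactness and gives no rate.
\item[$2.$] To describe the phase diagrams of potentials with summable variations on a given shift over an infinite alphabet. Here the answer should depend on the matrix.
\item[$3.$] To prescribe the measures which live on $Y_A$ together with the bundle. All the measures in Theorem \ref{thm:main} live on $\Sigma_A$.
\end{itemize}

\end{document}
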